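\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\newtheorem{ex}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{The Diversity Product of Cayley Codes\\ for Many Antennas}
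\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Differential space-time modulation calls for large sets of $n\times n$ unitary
matrices whose pairwise differences have large determinants. At $R$ bits per
channel use, diagonal codes and the Gilbert argument give a diversity product
of order $2^{-R}$ at best. We show that the loss need only be polynomial: for
every $n$ and every $R\geq1$ there is a code with diversity product at least
$c\,2^{-R/n}/\sqrt{\min(R,n)}$, where $c$ is an absolute constant. The packing
bound is of order $2^{-R/n}$. The codes are Cayley transforms of lattices in
division algebras whose degree is matched to the rate. We then determine
asymptotically the best high-rate gain of a Cayley code carved from an arbitrary
full lattice of Hermitian matrices: it is $(\pi^2\ee^3/112)^{1/4}n^{-1/2}$.
The square root is therefore unavoidable for such codes. Whether unstructured
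codes can avoid it is left open.

\textit{Keywords:} Unitary space-time codes, Cayley codes, diversity product,
division algebras, class field towers, geometry of numbers.
\end{abstract}

%**************************************************************************%
\section{Introduction}

When neither end of a link with $n$ transmit antennas knows the fading
coefficients, data can be sent differentially by means of a finite set $\Vc$ of
$n\times n$ unitary matrices \cite{HS00,H00}. The rate is
$R=\frac1n\log_2|\Vc|$, and the performance at high signal-to-noise ratio is
governed by the diversity product
\[
\zeta(\Vc)=\frac12\min_{U\neq V\in\Vc}|\det(U-V)|^{1/n}.
\]
A basic question, stated for instance in \cite{HR06}, is how large $\zeta(\Vc)$
can be for given $n$ and $R$. The determinant is not a metric, and one small
singular value is enough to spoil it. As a result, the usual volume arguments
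leave a gap between $2^{-R}$ and $2^{-R/n}$.

\subsection{Related work}

Diagonal codes were proposed in \cite{HS00}, and the fully diverse codes that
form a group were classified in \cite{SHHS01}. Hassibi and Hochwald \cite{HH02}
reached high rates by applying the Cayley transform to a linear family of
Hermitian matrices. Oggier and Hassibi \cite{OH07} made such codes fully diverse
by taking the Hermitian matrices in a division algebra. We build on this idea.

The upper bounds of \cite{LX02,HR06} and the large $n$ analysis of \cite{WPCT}
concern the Euclidean distance, that is, the diversity sum. Han and Rosenthal
\cite{HR06} note that their bounds seem less tight for the diversity product, and
ask for better ones. For small $n$, these were found by linear programming in
\cite{CD08}. For large $n$, we know of no earlier lower bound that decays less
than exponentially in $R$ uniformly in $n$, nor of an earlier determination of
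the best gain of Cayley codes.

On the coherent channel, discriminants of division algebras were minimized in
\cite{VHLR09}. Luzzi and Vehkalahti \cite{LV} took the center in a class field
tower to code over many fading blocks, the degree of the algebra being the number
of antennas. We borrow this choice of center. For lattices of real matrices, Kim
and Oh \cite{KO26} relate orbit closures to rational forms of the determinant and
to algebras with involution, and Lemma \ref{lem:rigid} below is a Hermitian
counterpart of that description. Our use of leading entries in Section
\ref{sec:local} is adapted from Meshulam's work on spaces of matrices of bounded
rank \cite{M85,M89}.

\subsection{Contribution and organization}

Our first result (Proposition \ref{prop:all}) is that for every $n$ and every
size with $R\geq1$, there is a code satisfying
\begin{equation}\label{eq:main1}
\zeta(\Vc)\geq\frac{2^{-R/n}}{4000\sqrt{\min(R,n)}}.
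\end{equation}
No code exceeds $(1+\pi)2^{-R/n}$, so the exponential gap shrinks to a square
root. The point is to use algebras of degree about $R$ rather than $n$, and to
let the center account for the remaining antennas.

Our second result (Corollary \ref{cor:gain}) solves asymptotically the design
problem for Cayley codes carved from a lattice of full rank $n^2$. Let $g_n$ be
the supremum, over all lattices and all shaping regions, of the high-rate limit
of $2^{R/n}\zeta(\Vc)$. Then
\begin{equation}\label{eq:main2}
\lim_{n\to\infty}\sqrt n\,g_n=\left(\frac{\pi^2\ee^3}{112}\right)^{1/4}=1.153\ldots
\end{equation}
The converse assumes no algebraic structure on the lattice, and it improves on
the packing bound by a factor of order $\sqrt n$.

Section \ref{sec:cayley} recalls the Cayley transform and the elementary bounds,
and constructs the lattices. Section \ref{sec:all} proves (\ref{eq:main1}).
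Section \ref{sec:local} studies the values of the determinant on a $p$-adic
lattice, and Section \ref{sec:optimal} combines these local estimates to prove
(\ref{eq:main2}). Section \ref{sec:summary} lists what remains open.

%**************************************************************************%
\section{Cayley Codes and Division Algebras}\label{sec:cayley}

\subsection{Background}

Let $\Hc_n$ be the real space of $n\times n$ Hermitian matrices. It has dimension
$n^2$, and volumes refer to the inner product $\tr(XY)$. The Cayley transform of
$X\in\Hc_n$ is the unitary matrix $U(X)=(I+iX)^{-1}(I-iX)$. We have
\begin{equation}\label{eq:diff}
U(X)-U(Y)=-2i(I+iX)^{-1}(X-Y)(I+iY)^{-1},
\end{equation}
so that
\begin{equation}\label{eq:cayley}
\frac12|\det(U(X)-U(Y))|^{1/n}=
\frac{|\det(X-Y)|^{1/n}}{\det(I+X^2)^{1/(2n)}\det(I+Y^2)^{1/(2n)}}.
\end{equation}

For comparison, we record what volume arguments give.

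\begin{lemma}\label{lem:pack}{\bf (Packing bound)}
If the matrices of $\Vc$ have a common block diagonal shape with blocks of size
at most $d$, then $\zeta(\Vc)\leq(1+\pi)2^{-R/d}$. In particular, every code
satisfies $\zeta(\Vc)\leq(1+\pi)2^{-R/n}$.
\end{lemma}
\begin{IEEEproof}
Write each codeword as $\exp(iX)$, with $X$ Hermitian of the same shape and of
operator norm at most $\pi$. Since $\|\exp(iX)-\exp(iY)\|\leq\|X-Y\|$, these
matrices are at mutual distance at least $2\zeta$ in a normed space of dimension
at most $nd$. Comparing volumes of balls gives
$|\Vc|\leq((\pi+\zeta)/\zeta)^{nd}$, and $\zeta\leq1$.
\end{IEEEproof}

The Gilbert argument yields $1/P$ codewords, where $P$ is the Haar measure of
$\{V:|\det(I-V)|<(2\zeta)^n\}$. If the first column of $V$ is multiplied by
$\ee^{i\theta}$, then $\det(I-V)$ becomes $a+b\ee^{i\theta}$ with
$|a|\leq2^{n-1}$. The identity $\overline{\det(I-V)}=\det(I-V)/\det(-V)$ gives
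$|b|=|a|$. Averaging over $\theta$, we get $P\geq2\zeta^n/\pi$. Hence this
argument cannot certify more than $\zeta=(\pi/2)^{1/n}2^{-R}$.

\subsection{Algebras with involution}

Let $K$ be a number field and $E/K$ a quadratic extension. Let $\Bc$ be a central
simple $E$-algebra of degree $d$, with an involution $\tau$ that induces the
nontrivial automorphism of $E/K$. Such a unitary involution exists if and only if
the corestriction of $\Bc$ to $K$ is trivial \cite[\S3]{KMRT}. The set
\[
J=\{x\in\Bc:\tau(x)=x\}
\]
is a $K$-space of dimension $d^2$, on which the reduced norm $\Nrd$ and the
nondegenerate form $\Trd(xy)$ take values in $K$. The discriminant of a basis or
of a lattice always refers to this form, or to $\tr(XY)$ in a space of matrices.

For a place $w$ of $K$, a subscript $w$ denotes completion. We write
$\Hc_d(E_w)$ for the Hermitian matrices over $E_w=E\otimes K_w$, which is either
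a field or $K_w\times K_w$.

\begin{lemma}\label{lem:types}
At each place $w$, one of the following holds.
\begin{enumerate}
\item $\Bc_w\simeq\Mc_d(E_w)$. There are $c_w\in K_w^*$ and a linear bijection
$\phi_w:J_w\to\Hc_d(E_w)$ such that $\Nrd(x)=c_w\det\phi_w(x)$. The discriminant
of any basis is $c_w^{2d}$ times that of its image.
\item $E_w=K_w\times K_w$, and $J_w$, with its reduced norm and trace form, is a
non-split central simple $K_w$-algebra of degree $d$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
If $E_w$ is a field, then corestriction is injective on its Brauer group, so
$\Bc_w$ is split. Otherwise $\Bc_w\simeq\Ac\times\Ac^{\rm op}$ with the exchange
involution, and $J_w\simeq\Ac$. In the split case, $\tau(x)=hx^*h^{-1}$ for a
Hermitian matrix $h$ \cite[\S2]{KMRT}, so $J_w=h\Hc_d(E_w)$. Take
$\phi_w(x)=h^{-1}x$ and $c_w=\det h$. The trace form becomes $\tr(hXhY)$, and the
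map $X\mapsto hXh$ has determinant $c_w^{2d}$.
\end{IEEEproof}

We also use that, over a $p$-adic field, a maximal order in a central simple
algebra of degree $n$ and index $d$ has discriminant of valuation $n^2(1-1/d)$
\cite{R75}.

\subsection{Lattices of Hermitian matrices}

We view $\Hc_d^m$ as the block diagonal matrices in $\Hc_{md}$. For a lattice
$\Lambda$ of full rank in this space, set
\[
\mu(\Lambda)=\inf_{0\neq X\in\Lambda}|\det X|.
\]

\begin{prop}\label{prop:lattice}
Let $K$ be a totally real field of degree $m$ and discriminant $d_K$, and let
$d\geq1$. There is a lattice $\Lambda\subset\Hc_d^m$ with
\[
\mu(\Lambda)\geq1,\qquad \covol(\Lambda)^2\leq d_K^{d^2}\,28^{md(d-1)/2}.
\]
\end{prop}
\begin{IEEEproof}
Let $\omega=(1+\sqrt{-7})/2$ and $E=K(\omega)$. Choose a prime $\pf$ of $K$ above
$2$. It splits in $E$, and $N\pf\leq2^m$. Let $\Bc$ be the division algebra over
$E$ with invariants $1/d$ and $-1/d$ at the two primes above $\pf$, and $0$
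elsewhere. It has degree $d$ and trivial corestriction, hence a unitary
involution. Case 1 of Lemma \ref{lem:types} holds at every $w\neq\pf$.

Start from the intersection of $J$ with an order of $\Bc$. The reduced norm is
integral on this $\Oc_K$-lattice, and its discriminant is a unit outside a finite
set $S\ni\pf$ of primes. We define a new lattice $M$ by changing the completions
at $S$.
\begin{itemize}
\item At $\pf$, take the maximal order of the division algebra $J_\pf$. Its
discriminant is $\pf^{d(d-1)}$.
\item At the other $w\in S$, take $\phi_w^{-1}(\Hc_d(\Oc_w[\omega]))$. Its reduced
norms lie in $c_w\Oc_w$. Its discriminant is $c_w^{2d}7^{d(d-1)/2}$, because
$\Tr(y\bar y')$ has determinant $7$ on the basis $1,\omega$.
\end{itemize}
Let $\cf$ be the fractional ideal generated locally by these $c_w$, and trivial at
all other primes. Then
\[
\Nrd(M)\subset\cf,\qquad N(\disc M)\leq(N\cf)^{2d}\,28^{md(d-1)/2}.
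\]

The maps $\phi_w$ at the $m$ real places send $M$ to a lattice
$\Lambda_0\subset\Hc_d^m$. Put $C=\prod_{w\mid\infty}|c_w|$. Since $\Bc$ is a
division algebra, a nonzero $x\in M$ has $|N_{K/\QQ}\Nrd(x)|\geq N\cf$. Therefore
\[
\mu(\Lambda_0)\geq N\cf/C,\qquad
\covol(\Lambda_0)^2=d_K^{d^2}N(\disc M)/C^{2d}.
\]
Scaling $\Lambda_0$ by $(C/N\cf)^{1/(md)}$ gives the result.
\end{IEEEproof}

Martinet \cite{M78} found a totally real quartic field with root discriminant
below $1059$ and with an infinite, totally real, unramified $2$-tower. Using the
subfields of this tower, we have for every power of two $m$ a totally real field
of degree $m$ with $d_K^{1/m}\leq1059$. As $1059^{1/2}28^{1/4}<75$, we obtain the
following.

\begin{cor}\label{cor:75}
For every $d\geq1$ and every power of two $m\geq1$, there is a lattice
$\Lambda\subset\Hc_d^m$ with $\mu(\Lambda)\geq1$ and
$\covol(\Lambda)\leq75^{md^2}$.
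\end{cor}

%**************************************************************************%
\section{Codes for All Rates and Numbers of Antennas}\label{sec:all}

We split the antennas into groups, and each group carries the whole message.

\begin{lemma}\label{lem:groups}
Let $n=\sum_jn_j$, where $n_j=m_jd_j$ and each $m_j$ is a power of two. Let
$L=2^k\geq2$ be an integer. There is a code of $L$ unitary $n\times n$ matrices
with
\[
\log_2\frac1{\zeta}\leq\log_275+\frac1n\sum_j
\left(\frac{n_j}2\log_2d_j+\frac k{d_j}\right).
\]
\end{lemma}
\begin{IEEEproof}
The space $\Hc_{d_j}^{m_j}$ has dimension $N_j=n_jd_j$, and its ball
$\tr X^2\leq n_j$ contains a cube of side $2/\sqrt{d_j}$. Scale the lattice of
Corollary \ref{cor:75} by
\[
t_j=\frac{2}{75\sqrt{d_j}}\,2^{-k/N_j}.
\]
The volume of the ball is then at least $L$ times the covolume. By averaging,
some translate of the lattice has distinct points $X_{j,1},\ldots,X_{j,L}$ in the
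ball.

Let $X_l\in\Hc_n$ be block diagonal with blocks $X_{j,l}$. For $l\neq l'$ we have
$|\det(X_l-X_{l'})|\geq\prod_jt_j^{n_j}$. By the inequality of the means,
$\det(I+X_l^2)^{1/n}\leq1+\tr(X_l^2)/n\leq2$. By (\ref{eq:cayley}), the matrices
$U(X_l)$ have $\zeta\geq\frac12\prod_jt_j^{n_j/n}$, which is the claim.
\end{IEEEproof}

A large degree $d_j$ reduces the term $k/d_j$, at a price that is only
logarithmic in $d_j$.

\begin{ex}\rm
Let $R$ be an integer and $n=2^aR$. A single group with $d=R$ gives
$\zeta\geq1/(150\sqrt R)$ for every $a\geq0$. For $R=16$ this is $1/600$, whereas
a diagonal code has $\zeta<1/15000$ by Lemma \ref{lem:pack}.
\end{ex}

For a general $n$, we use groups of geometrically decreasing sizes.

\begin{prop}\label{prop:all}{\bf (Square root bound)}
For all integers $n\geq1$ and $L=2^{Rn}$ with $R\geq1$, there is a code of $L$
unitary $n\times n$ matrices satisfying (\ref{eq:main1}).
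\end{prop}
\begin{IEEEproof}
Put $k=Rn$. If $n\leq4R$, one group with $m=1$ and $d=n$ gives
$\zeta\geq2^{-R/n}/(75\sqrt n)$. This suffices, since $n\leq4\min(R,n)$.

Assume now that $n>4R$, that is, $n>2\sqrt k$. Let $r_j$ be the number of
antennas not yet assigned, with $r_1=n$. As long as $r_j>2\sqrt k$, put
$d_j=\lceil k/r_j\rceil$. Since $k\geq r_j$, we have $d_j\leq2k/r_j<r_j/2$. Let
$m_j$ be the largest power of two with $m_jd_j\leq r_j/2$, and let
$r_{j+1}=r_j-m_jd_j$. Then $r_j/2\leq r_{j+1}\leq3r_j/4$. The process stops with
$\sqrt k<r_j\leq2\sqrt k$, and we form a last group with $m_j=1$ and $d_j=r_j$.

Every group satisfies $d_j\leq4k/r_j$ and $k/d_j\leq r_j$. Moreover,
\[
\sum_jr_j\leq4n,\qquad
\sum_jn_j\log_2\frac n{r_j}\leq\int_0^n\log_2\frac nx\,dx=n\log_2\ee.
\]
Lemma \ref{lem:groups} now gives
$1/\zeta\leq75\cdot2^4\sqrt{4\ee R}<4000\sqrt R$.
\end{IEEEproof}

%**************************************************************************%
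\section{Determinants on $p$-adic Lattices}\label{sec:local}

For the converse, we must show that a dense lattice has a small determinant.
This section does so one prime at a time.

Fix a prime $p$, with valuation $v$. A {\em ball of level $k$} is a coset of
$p^k\ZZ_p$ in $\QQ_p$. It contains an element of valuation at most $k$, and it
contains balls of every higher level. Let $M$ be a full $\ZZ_p$-lattice, either
in $\Hc_n(E_p)$ with $f=\det$, or in a central simple $\QQ_p$-algebra of degree
$n$ with $f=\Nrd$. We attach three integers to $M$:
\begin{itemize}
\item $D(M)$, the valuation of its discriminant;
\item $a(M)$, the least valuation of an element of $f(M)$;
\item $b(M)$, the least level of a ball contained in $f(M)$.
\end{itemize}
Since $f(ux)=u^nf(x)$, and the $n$th powers of $1+2p\ZZ_p$ fill $1+2pn\ZZ_p$, we
always have
\begin{equation}\label{eq:ab}
b(M)\leq a(M)+v(2pn).
\end{equation}
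This bound loses a factor $p$. We can afford the loss at $p=2$ and at ramified
primes, but elsewhere we need an estimate with no loss.

\subsection{Unramified primes}

\begin{lemma}\label{lem:quad}
Let $P:\ZZ_p^{2s}\to\QQ_p$ be a quadratic polynomial. Suppose that the bilinear
form $\beta(x,y)=P(x+y)-P(x)-P(y)+P(0)$ has a nonzero determinant, of valuation
$D$.
\begin{enumerate}
\item $P$ takes a value of valuation at most $D/(2s)$.
\item If $p$ is odd, $s\geq2$ and $D$ is even, then the image of $P$ contains a
ball of level $\lfloor D/(2s)\rfloor$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Some entry of the matrix of $\beta$ has valuation at most $D/(2s)$, and this
entry is a signed sum of four values of $P$.

2) After dividing $P$ by a power of $p$, we have $0\leq D\leq2s-2$, and we seek a
ball of level $0$. In a suitable basis,
\[
P=P(0)+\sum_i(u_ix_i^2+l_ix_i),\qquad\sum_iv(u_i)=D.
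\]
If $v(l_i)<v(u_i)$, the $i$th term has image $l_i\ZZ_p$ by Hensel's lemma.
Otherwise a translation of $x_i$ removes $l_i$, and the term covers a ball of
level $v(u_i)+1$. So we are done unless all $v(u_i)\geq0$ and $l_i$ can be
removed whenever $v(u_i)\leq1$.

In that case at least two of the $u_i$ are units, because $D\leq2s-2$. If three
are units, we conclude because a unimodular ternary form represents all of
$\ZZ_p$. If exactly two are, the other $2s-2\geq2$ coefficients have valuation
$1$. Up to a constant, $P$ then restricts to an orthogonal sum $Q_1+pQ_2$, where
$Q_1$ and $Q_2$ are unimodular binary forms. Each of them represents every unit,
so $Q_1+pQ_2$ represents all of $\ZZ_p$.
\end{IEEEproof}

\begin{lemma}\label{lem:unram}
Every lattice $M\subset\Hc_n(E_p)$ satisfies $D(M)\geq2n\,a(M)$. If $n\geq3$, $p$
is odd, and $E_p$ is either $\QQ_p\times\QQ_p$ or the unramified quadratic field,
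then $D(M)\geq2n\,b(M)$.
\end{lemma}
\begin{IEEEproof}
We use induction on $n$ for the first claim, the case $n=1$ being clear. Write
\[
X=\begin{pmatrix}A&y\\y^*&z\end{pmatrix},\qquad
\det X=z\det A-y^*{\rm adj}(A)\,y.
\]
Let $M_1$ be the lattice of blocks $A$ that occur in $M$. Let $M_2$ be the lattice
of columns $y$ that occur with $A=0$, and $M_3$ that of entries $z$ that occur
with $A=0$ and $y=0$. The three parts are orthogonal for the trace form, which on
columns is $\Tr(y^*y')$. Hence $D(M)=D_1+D_2+D_3$, where $D_i$ is the valuation
of the discriminant of $M_i$.

By induction, we can fix $A\in M_1$ with $a'=v(\det A)\leq D_1/(2n-2)$. Among the
matrices of $M$ with this block, we move in two ways.
\begin{itemize}
\item Along $M_3$, the determinant runs over a ball of level $k_1=a'+D_3/2$.
\item Along lifts of a basis of $M_2$, it is a quadratic polynomial in $2n-2$
variables. Its bilinear form is $-\Tr(y^*{\rm adj}(A)y')$, whose determinant has
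valuation $D_2+2(n-2)a'$. Call this number $(2n-2)k_2$.
\end{itemize}
We have
\[
2k_1+(2n-2)k_2=(2n-2)a'+D_2+D_3\leq D(M),
\]
so $\min(k_1,k_2)\leq D(M)/(2n)$. The first claim follows from part 1 of Lemma
\ref{lem:quad}. Under the hypotheses of the second claim, the integral columns
form a unimodular lattice. Thus $D_2$ is even, and part 2 applies.
\end{IEEEproof}

\subsection{Primes ramified in the center}

\begin{lemma}\label{lem:ram}
Let $n\geq3$, and let $E_p$ be a ramified quadratic field whose discriminant has
valuation $\delta$. Every lattice $M\subset\Hc_n(E_p)$ satisfies
\[
D(M)\geq2n\,a(M)+\binom{n-1}2\delta.
\]
\end{lemma}
\begin{IEEEproof}
Let $\Oc$ be the ring of integers of $E_p$, with uniformizer $\varpi$ and
normalized valuation $v_E$. Give the position $(i,j)$ the weight $3^i+3^j$, which
determines $\{i,j\}$. Let $M_{ij}$ be the lattice of $(i,j)$ entries of those
matrices of $M$ whose entries of larger weight vanish. Let $p^{e_{ij}}$ be its
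generalized index in $\Oc$, or in $\ZZ_p$ if $i=j$. Then $e_{ij}=e_{ji}$ and
\begin{equation}\label{eq:Dram}
D(M)=2\sum_{i\leq j}e_{ij}+\binom n2\delta.
\end{equation}

For $X_1,\ldots,X_n\in M$, the coefficient of $t_1\cdots t_n$ in
$\det(\sum_lt_lX_l)$ equals
\[
\sum_{T\subset\{1,\ldots,n\}}(-1)^{n-|T|}\det\Big(\sum_{l\in T}X_l\Big).
\]
It therefore has valuation at least $a=a(M)$. Given a permutation $\sigma$ and
elements $y_l\in M_{l,\sigma(l)}$, choose $X_l\in M$ with entry $y_l$ at
$(l,\sigma(l))$ and with no nonzero entry of larger weight. Every term of a
determinant has total weight $2\sum_i3^i$, and this is already the total weight
of the positions $(l,\sigma(l))$. So only the entries $y_l$ and $\bar y_l$
contribute to the coefficient.

For $\sigma$ the identity, the coefficient is $\prod_ly_l$, whence
\begin{equation}\label{eq:loops}
a\leq\sum_ie_{ii}.
\end{equation}
For $\sigma$ an $n$-cycle, there is one term for each orientation of the cycle,
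and the coefficient is $\pm\Tr(\prod_ly_l)$. Let $z_l$ have least valuation in
$M_{l,\sigma(l)}$. The lattice $z_l^{-1}M_{l,\sigma(l)}$ lies between $\ZZ_p$ and
$\Oc$, so it equals $\ZZ_p+p^{c_l}\Oc$ for some $c_l\geq0$. Also
$e_{l,\sigma(l)}=v_E(z_l)+c_l$. Let the factor with the smallest $c_l$ vary, and
fix $y_l=z_l$ for the others. The products then cover $\varpi^h\Oc$, where
\[
h=\sum_lv_E(z_l)+2\min_lc_l\leq\sum_le_{l,\sigma(l)}.
\]
Since $\Tr(\varpi^h\Oc)=p^{\lfloor(h+\delta)/2\rfloor}\ZZ_p$, we get
$2a\leq\sum_le_{l,\sigma(l)}+\delta$. Averaging over all $n$-cycles gives
\[
2(n-1)a\leq2\sum_{i<j}e_{ij}+(n-1)\delta.
\]
Add twice (\ref{eq:loops}) and compare with (\ref{eq:Dram}).
\end{IEEEproof}

\subsection{Primes ramified in the algebra}

\begin{lemma}\label{lem:div}
Let $\Delta$ be a central division algebra of degree $d$ over $\QQ_p$, and let
$n=rd$. Every lattice $M\subset\Mc_r(\Delta)$ satisfies
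\[
D(M)\geq2n\,a(M)+n^2(1-1/d).
\]
\end{lemma}
\begin{IEEEproof}
Let $p^e$ be the generalized index of $M$ in the maximal order
$\Mc_r(\Oc_\Delta)$. Then $D(M)=2e+n^2(1-1/d)$, and we must show that
$a(M)\leq e/n$.

Order the positions row by row. Let $M_{ij}\subset\Delta$ be the lattice of
$(i,j)$ entries of those matrices of $M$ whose earlier entries vanish. Write
$p^{e_{ij}}$ for its generalized index in $\Oc_\Delta$, so that $\sum e_{ij}=e$.
The ideal $\{x:v(\Nrd x)\geq k\}$ has index $p^{dk}$. Hence $M_{ij}$ contains an
element with $v(\Nrd x)\leq e_{ij}/d$. By averaging, some permutation $\sigma$
has $\sum_ie_{i,\sigma(i)}\leq e/r$.

Choose $Y_i\in M$ whose first nonzero entry is such an element, at position
$(i,\sigma(i))$, and let $y_i$ be its $i$th row. The matrix with rows
$y_1,\ldots,y_r$ is triangular up to the order of its rows. Its reduced norm thus
has valuation at most $e/n$.

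We now replace the $y_i$, one at a time, by the rows of a single element $X$ of
$M$, starting from $X=0$. Suppose that $X$ has rows $x_1,\ldots,x_r$, and that
the matrix $Z$ with rows $x_1,\ldots,x_{i-1},y_i,\ldots,y_r$ has
$v(\Nrd Z)\leq e/n$. The rows of $Z$ form a left basis of $\Delta^r$. Let
$\lambda$ be the coefficient of $y_i$ in $x_i$. Replacing $y_i$ by $x_i$
multiplies $\Nrd Z$ by $\Nrd\lambda$, and replacing it by $x_i+y_i$ multiplies it
by $\Nrd(\lambda+1)$. One of these factors has valuation at most $0$. We keep $X$
or pass to $X+Y_i$ accordingly, which leaves the first $i-1$ rows unchanged.
After $r$ steps, $v(\Nrd X)\leq e/n$.
\end{IEEEproof}

%**************************************************************************%
\section{Optimal Lattice Cayley Codes}\label{sec:optimal}

\subsection{Coding gain and shaping gain}

\begin{defn}
Let $\Lambda\subset\Hc_n$ be a lattice of rank $n^2$. Let $\Omega\subset\Hc_n$ be
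a nonempty bounded open set whose boundary has measure zero. The associated
{\em lattice Cayley codes} are
\[
\Vc_t=\{U(X):X\in(Z_t+t\Lambda)\cap\Omega\},\qquad t>0,
\]
where the shifts $Z_t$ are arbitrary. Their {\em gain} is
\[
g(\Lambda,\Omega)=\lim_{t\to0}\zeta(\Vc_t)\,|\Vc_t|^{1/n^2}.
\]
We let $g_n$ be the supremum of the gain over all $\Lambda$ and $\Omega$.
\end{defn}

Note that $|\Vc_t|^{1/n^2}=2^{R/n}$. Put
\[
\gamma(\Lambda)=\frac{\mu(\Lambda)^{1/n}}{\covol(\Lambda)^{1/n^2}},\qquad
\rho(\Omega)=\inf_{X\in\Omega}\det(I+X^2)^{-1/n},\qquad
s(\Omega)=\rho(\Omega)\vol(\Omega)^{1/n^2}.
\]

\begin{lemma}\label{lem:shape}
The limit exists, and $g(\Lambda,\Omega)=\gamma(\Lambda)s(\Omega)$. As
$n\to\infty$,
\[
\sup_\Omega s(\Omega)\sim(\pi^2\ee^3/4)^{1/4}\,n^{-1/2}.
\]
\end{lemma}
\begin{IEEEproof}
We have $t^{n^2}|\Vc_t|\to\vol(\Omega)/\covol(\Lambda)$. By (\ref{eq:cayley}),
$\zeta(\Vc_t)\geq t\mu(\Lambda)^{1/n}\rho(\Omega)$. Conversely, fix a point of
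$\Omega$ and a nonzero $Y\in\Lambda$. As $t\to0$, the code uses pairs $X$, $X+tY$
that tend to this point. Hence $\zeta(\Vc_t)/t\to\mu(\Lambda)^{1/n}\rho(\Omega)$,
which proves the first claim.

By (\ref{eq:diff}), the Cayley transform has Jacobian $2^{n^2}\det(I+X^2)^{-n}$.
The unitary group has volume $(2\pi)^{n(n+1)/2}/\prod_{j<n}j!$. Therefore
\[
s(\Omega)^{n^2}\leq W:=\int_{\Hc_n}\det(I+X^2)^{-n}dX
=\frac{(2\pi)^{n(n+1)/2}}{2^{n^2}\prod_{j<n}j!}.
\]
Stirling's formula gives $W^{1/n^2}\sim(\pi^2\ee^3/4)^{1/4}n^{-1/2}$.

For the lower bound, draw $X$ with density $\det(I+X^2)^{-n}/W$. Then $U(X)$ is
Haar distributed, so a random eigenvalue of $X$ has the standard Cauchy law. The
nonnegative variable $\log_2\det(I+X^2)$ thus has mean $2n$. By Markov's
inequality, it lies in some interval $[j-1,j)$, with $1\leq j\leq4n$, with
probability at least $1/(8n)$. The set $\Omega=\{X:\det(I+X^2)<2^j\}$ then has
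$\vol(\Omega)\geq2^{(j-1)n}W/(8n)$. It follows that
$s(\Omega)^{n^2}\geq W/(8n2^n)$.
\end{IEEEproof}

It remains to find the largest possible value of $\gamma(\Lambda)$.

\subsection{Lattices with positive gain are arithmetic}

We use Ratner's theorem \cite{R91} in the following form. Let
$H\subset{\rm SL}_N(\RR)$ be a closed connected subgroup generated by unipotent
one-parameter subgroups. In the space of lattices of given covolume, the closure
of an orbit $H\Lambda$ is an orbit $S\Lambda$. Here $S\supset H$ is closed and
connected, and the stabilizer of $\Lambda$ has finite covolume in $S$.

\begin{lemma}\label{lem:rigid}
Let $n\geq3$, let $\Lambda\subset\Hc_n$ be a full lattice with $\mu(\Lambda)>0$,
and fix $0\neq X_0\in\Lambda$. There is a division algebra $\Bc$ of degree $n$
over an imaginary quadratic field $E$, with a unitary involution, and an
identification $\QQ\Lambda=J$ under which
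\[
\Nrd(X)=\frac{\det X}{\det X_0},\qquad
|\disc\Lambda|=\frac{\covol(\Lambda)^2}{|\det X_0|^{2n}}.
\]
\end{lemma}
\begin{IEEEproof}
Let $H$ be the group of maps $X\mapsto gXg^*$ with $g\in{\rm SL}_n(\CC)$. Every
nonzero vector of every lattice in $H\Lambda$ has
$\tr X^2\geq n\mu(\Lambda)^{2/n}$. So the orbit is not dense. The complexified
Lie algebra of $H$ is $\mathfrak{sl}_n\oplus\mathfrak{sl}_n$, acting on
$\CC^n\otimes\CC^n$. The quotient of $\mathfrak{sl}_{n^2}$ by it is the
irreducible module $\mathfrak{sl}_n\otimes\mathfrak{sl}_n$. Hence no connected
group lies strictly between $H$ and ${\rm SL}(\Hc_n)$, and Ratner's theorem gives
$S=H$.

By Borel's density theorem, a form of degree $n$ that is invariant under the
stabilizer of $\Lambda$ is invariant under $H$. It is then a multiple of $\det$.
Invariance under the stabilizer is a rational linear condition, so
$f=\det/\det X_0$ has rational coefficients on $\QQ\Lambda$.

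Over $\CC$, and hence over $\overline\QQ$, the triple $(\QQ\Lambda,f,X_0)$ is
isomorphic to $(\Mc_n,\det,I)$. By Frobenius' theorem, the automorphisms of the
latter are the conjugations and their composites with transposition. These are
also the automorphisms of $\Mc_n\times\Mc_n^{\rm op}$ with the exchange
involution, acting on its symmetric elements. Galois descent \cite[\S29]{KMRT}
now identifies our triple with $(J,\Nrd,1)$, for an algebra $\Bc$ with unitary
involution over a quadratic \'etale algebra $E$.

If $E\otimes\RR$ were $\RR\times\RR$, the real Lie algebra preserving $f$ would be
a sum of two simple algebras. It is in fact $\mathfrak{sl}_n(\CC)$, which is
simple, so $E$ is an imaginary quadratic field. If $\Bc$ were not a division
algebra, its involution would be adjoint to a Hermitian form of rank at least
two. The orthogonal projection onto an anisotropic vector would then be a nonzero
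element of $J$ with reduced norm $0$, which contradicts $\mu(\Lambda)>0$.

Finally, $\Trd(XY)$ and $\tr(X_0^{-1}XX_0^{-1}Y)$ agree, since both equal
$-\partial_X\partial_Y\log f$ at $X_0$. The map $X\mapsto X_0^{-1}XX_0^{-1}$ has
determinant $(\det X_0)^{-2n}$, which gives the discriminant.
\end{IEEEproof}

The passage from local values to global values rests on three standard results.
Let $G$ be a simply connected semisimple group over $\QQ$.
\begin{itemize}
\item A homogeneous space of $G$ with connected semisimple geometric stabilizer
has a rational point if it has a point over every completion \cite[\S7]{B93}.
\item $H^1(\QQ_p,G)$ is trivial for every prime $p$ \cite[Th.~6.4]{PR94}.
\item If $G$ is almost simple over $\QQ$ and $G(\RR)$ is not compact, then
$G(\QQ)$ is dense in the finite adelic points of $G$ \cite[Th.~7.12]{PR94}.
\end{itemize}

\begin{lemma}\label{lem:lg}
In the setting of Lemma \ref{lem:rigid}, write $\Lambda_p=\Lambda\otimes\ZZ_p$. If
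$\alpha\in\QQ^*$ lies in $\Nrd(\Lambda_p)$ for every $p$, then
$\alpha\in\Nrd(\Lambda)$.
\end{lemma}
\begin{IEEEproof}
Let $G$ be the $\QQ$-group of elements of $\Bc$ with reduced norm $1$, so that
$G(\RR)={\rm SL}_n(\CC)$. It acts on $Y=\{x\in J:\Nrd x=\alpha\}$ by
$g\cdot x=gx\tau(g)$. Over $\overline\QQ$ this is the two-sided action of
${\rm SL}_n\times{\rm SL}_n$ on the matrices of determinant $\alpha$. That action
is transitive, with stabilizer ${\rm SL}_n$.

The variety $Y$ has real points, since the determinant takes every real value on
$\Hc_n$. By the first result, it has a rational point $x$. By the second result,
applied to the stabilizer of $x$, the group $G(\QQ_p)$ is transitive on
$Y(\QQ_p)$. Also $x\in\Lambda_p$ for almost all $p$. So the finite adeles $(g_p)$
with $g_p\cdot x\in\Lambda_p$ for all $p$ form a nonempty open set. By the third
result it contains some $g\in G(\QQ)$, and then $g\cdot x\in\Lambda$.
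\end{IEEEproof}

\subsection{The optimal gain}

\begin{prop}\label{prop:converse}{\bf (Lattice bound)}
For $n\geq7$, the supremum of $\gamma(\Lambda)$ over all full lattices
$\Lambda\subset\Hc_n$ satisfies
\[
28^{-(1-1/n)/4}\leq\sup_\Lambda\gamma(\Lambda)\leq(4n)^{1/n}\,28^{-(1-7/n)/4}.
\]
\end{prop}
\begin{IEEEproof}
The lower bound is Proposition \ref{prop:lattice} with $K=\QQ$ and $d=n$.

For the upper bound, we may assume that $\mu(\Lambda)>0$ and apply Lemma
\ref{lem:rigid}. Let $D_p=D(\Lambda_p)$ and $b_p=b(\Lambda_p)$, computed with the
reduced norm and the trace form of $J$. Under the maps $\phi_p$ of Lemma
\ref{lem:types}, the integers $a$ and $b$ shift by $v(c_p)$, and $D$ shifts by
$2nv(c_p)$. So the inequalities of Section \ref{sec:local} apply to $\Lambda_p$.

For each $p$, choose a ball of level $b_p$ inside $\Nrd(\Lambda_p)$. For almost
all $p$, we have $D_p=0$ and $\Nrd(\Lambda_p)\subset\ZZ_p$, so this ball is
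$\ZZ_p$ by Lemma \ref{lem:unram}. By the Chinese remainder theorem, the rational
numbers lying in all the balls form a coset of $(\prod_pp^{b_p})\ZZ$. One of them
satisfies $0<\alpha\leq\prod_pp^{b_p}$. By Lemma \ref{lem:lg},
$\mu(\Lambda)\leq\alpha|\det X_0|$. Consequently
\begin{equation}\label{eq:product}
\gamma(\Lambda)^{-2n^2}=\frac{\covol(\Lambda)^2}{\mu(\Lambda)^{2n}}
\geq\prod_pp^{D_p-2nb_p}.
\end{equation}

Let $d_E$ be the discriminant of $E$, and let $d_p$ be the index of $\Bc$ at the
primes above $p$. Lemmas \ref{lem:unram}, \ref{lem:ram} and \ref{lem:div},
together with (\ref{eq:ab}), give
\[
D_p-2nb_p\geq-2n\,v_p(4n)+
\begin{cases}
\frac12(n^2-7n)\,v_p(d_E)&\text{if $p$ ramifies in $E$},\\
n^2(1-1/d_p)-2n&\text{if $d_p>1$},\\
0&\text{otherwise}.
\end{cases}
\]
In the last case, we use the second claim of Lemma \ref{lem:unram} for odd $p$,
and the first claim with (\ref{eq:ab}) for $p=2$.

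Since $\Bc$ is a division algebra, $n$ is the least common multiple of the $d_p$.
Thus either some $d_p$ equals $n$, or at least two primes have $d_p\geq2$. The
terms $n^2(1-1/d_p)-2n$ are positive, and in both cases their sum is at least
$n^2-4n$. Let $q$ be the least prime with $d_q>1$. Then (\ref{eq:product}) yields
\[
\gamma(\Lambda)^{-2n^2}\geq(4n)^{-2n}\left(|d_E|\,q^2\right)^{(n^2-7n)/2}.
\]
By Lemma \ref{lem:types}, $q$ splits in $E$. If $|d_E|\geq7$, then
$|d_E|q^2\geq28$. If $|d_E|$ is $3$ or $4$, then $q\geq5$, and the same inequality
holds. This proves the upper bound.
\end{IEEEproof}

Both sides tend to $28^{-1/4}$. Combining this with Lemma \ref{lem:shape} gives
our second result.

\begin{cor}\label{cor:gain}
The optimal gain of lattice Cayley codes satisfies
$g_n\sim(\pi^2\ee^3/112)^{1/4}n^{-1/2}$. It is attained asymptotically by lattices
in the division algebra of degree $n$ over $\QQ(\sqrt{-7})$ with invariants
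$\pm1/n$ at the two primes above $2$.
\end{cor}

%**************************************************************************%
\section{Summary and Perspectives}\label{sec:summary}

We have studied how the diversity product of unitary codes depends on the rate
when the number of antennas is large. Table \ref{table:summary} collects the
bounds.

\begin{table}[h]
\begin{center}
\begin{tabular}{lcc}
\hline
class of codes & lower bound on the best $\zeta$ & upper bound\\
\hline
diagonal codes & & $(1+\pi)2^{-R}$\\
all codes, $R\geq1$ & $2^{-R/n}/(4000\sqrt{\min(R,n)})$ & $(1+\pi)2^{-R/n}$\\
lattice Cayley codes, $R\to\infty$, then $n\to\infty$ &
$1.153\ldots\,2^{-R/n}/\sqrt n$ & the same\\
\hline
\end{tabular}
\caption{Bounds on the diversity product}
\label{table:summary}
\end{center}
\end{table}

Three questions are not answered here.
\begin{itemize}
\item The converse covers codes carved from one full lattice, in the limit of high
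rate. For arbitrary codes, a factor of order $\sqrt{\min(R,n)}$ remains between
the bounds. In particular, we do not know whether $2^{cn^2}$ unitary matrices can
have a diversity product bounded away from zero.
\item Proposition \ref{prop:converse} is sharp only asymptotically. It does not
identify the best lattice for two, three or four antennas.
\item The codes of Proposition \ref{prop:all} rely on class field towers and on a
shift found by averaging. We give no efficient encoder or decoder for them.
\end{itemize}

\end{document}
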